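\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{\ast}{\rightharpoonup}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Concentration-compactness for double phase problems]{A short proof of the concentration-compactness principles for double phase problems in $\RN$ with variable exponents}
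\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the concentration-compactness principle of Ha and Ho for double phase energies with variable exponents in $\RN$, including its version at infinity. The atomic decomposition and the estimates at the atoms and at infinity all follow from one inequality between measures on $\RN\cup\{\infty\}$. The critical embedding is proved as well, and no log-H\"older decay of the exponent is needed. We also show that solutions of the associated Schr\"odinger-type equation, and their concentration in a potential well, can be obtained without these principles.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$. We study the loss of compactness in critical problems on $\RN$ driven by the operator
\begin{equation}\label{oper}
-\operatorname{div}\cA(x,\nabla u)+V(x)A(x,u),
\end{equation}
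where
\[
\cA(x,\xi):=|\xi|^{p(x)-2}\xi+a(x)|\xi|^{q(x)-2}\xi,\qquad A(x,t):=|t|^{p(x)-2}t+a(x)|t|^{q(x)-2}t,
\]
the functions $a,p,q$ are Lipschitz, $1<p<q<N$, and $a,V\ge0$. Energies of this double phase type go back to Zhikov \cite{Zh}. Their density $\cH(x,t):=t^{p(x)}+a(x)t^{q(x)}$ changes its growth where $a$ vanishes. So does the critical density $t^{p^*(x)}+a(x)^{q^*(x)/q(x)}t^{q^*(x)}$, which was identified on bounded domains by Ho and Winkert \cite{HW}. Cianchi and Diening \cite{CD} obtained sharp embeddings for general Musielak-Orlicz-Sobolev spaces by means of Riesz potentials.

For constant exponents, the failure of compactness of the critical embedding is described by the concentration-compactness principle (CCP) of Lions \cite{Lions} and by its counterpart at infinity \cite{Ch}. Versions with variable exponents are in \cite{FBS,Fu,HKS}. Ha and Ho treated the double phase case, first on bounded domains \cite{HH0} and then in $\RN$ \cite{HH}. Later work covers logarithmic double phase energies on bounded domains \cite{ACW} and general Musielak-Orlicz spaces \cite{BB}. The results of \cite{BB} in $\RN$ rest on \cite{CD}, and they assume $\essinf V>0$ and a decay condition at infinity.

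Our main objective is a simpler proof of the principal result of \cite{HH}, namely the CCP for \eqref{oper} together with its version at infinity \cite[Theorems 3.1--3.3]{HH}. The original proof localizes the Sobolev inequality three times. The first localization converts the double phase norms into norms with one variable exponent, taken with respect to two auxiliary measures. Two lemmas from \cite{HKS} then give a reverse H\"older inequality and the atomic decomposition. The other two localizations treat the atoms and the mass at infinity, and each needs its own lemma on rescaled cut-off functions.

We localize once, on $\RN\cup\{\infty\}$, and record the result as an inequality between measures of sets (Lemma~\ref{L.key}). Applied to a single point, finite or not, it gives the quantitative estimates. On sets of small measure only the exponent $q$ and the lower critical exponent remain in it, and the atomic decomposition follows at once. None of the four lemmas just mentioned is needed, nor is the conversion of norms. For constant exponents, arguing with measures of sets is classical (see \cite[Chapter 1]{Ev}), and adjoining a point at infinity is a familiar device. What we add is that, combined in this way, they remove the extra work caused by the two phases.

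We also prove the embedding on which the CCP rests. Like \cite{HH}, we follow \cite{DT,FSZ} and apply the $W^{1,1}$ Sobolev inequality to a nonlinear function of $u$. We do this only for truncations of $(|u|-1)_+$, which vanish outside a set of finite measure. This handles the critical growth and the zeros of $V$ in one step. It also removes the log-H\"older decay hypothesis of \cite{HH}, in line with the observation in \cite{CD} that decay conditions play no role on sets of finite measure. The only facts about Sobolev spaces used for the CCP are the chain rule, Rellich's theorem and the inequality
\begin{equation}\label{GN}
\|f\|_{N'}\le C\|\nabla f\|_1,\qquad f\in W^{1,1}(\RN).
\end{equation}

Section~\ref{S2} contains the embedding, and Section~\ref{S3} completes the proof of the main result (Theorems~\ref{T.ccp} and~\ref{T.inf}). Section~\ref{S4} is a supplement, independent of Section~\ref{S3}, which treats the application given in \cite{HH} by a direct truncation argument. Its exact scope is described in Remark~\ref{R.scope}.

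\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item Integrals without a domain are over $\RN$, $\|\cdot\|_m$ is the norm of $L^m(\RN)$, and $B_R:=B_R(0)$.
\item $m^-:=\inf m$, $m^+:=\sup m$, $m':=m/(m-1)$ and $m^*:=Nm/(N-m)$.
\item $C_+(\RN)$ is the set of continuous $m$ with $1<m^-\le m^+<\infty$, and $f\ll g$ means $\inf(g-f)>0$.
\item For a density $\Psi(x,t)$ and a scalar or vector function $w$, we write $\Psi(w)$ for $x\mapsto\Psi(x,|w(x)|)$.
\item Constants $C$ depend only on the data. Further dependence is shown by subscripts.
\end{itemize}

\section{Variable exponent spaces}\label{S2}

\subsection{The spaces $W^{1,\cH}_V(\RN)$ and $X_V$}

The following hypotheses are in force throughout.
\begin{itemize}
\item[$(\mathbf A)$] $p,q\in C_+(\RN)$ and $0\le a\in L^\infty(\RN)$ are Lipschitz, $p<q<N$, and $q\ll\frac{N+1}{N}p$.
\item[$(\mathbf V)$] $0\le V\in L^1_{\loc}(\RN)$, and $\{V<K_0\}$ has finite measure for some $K_0>0$.
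\item[$(\mathbf C)$] $c_1,c_2\in L^\infty(\RN)$, $c_1>0$, $c_2\ge0$, and $r,s\in C_+(\RN)$ satisfy $q\ll r\le p^*$ and $q^*-s=p^*-r$.
\end{itemize}
In particular $p<q<r<s$. With $\kappa:=a^{1/q}$, set
\[
\cH(x,t)=t^{p}+(\kappa t)^{q},\qquad \cB(x,t):=c_1t^{r}+c_2(\kappa t)^{s},\qquad \mathscr C:=\{r=p^*\}=\{s=q^*\}.
\]
For a density $\Psi$ of this form, $L^\Psi(\RN)$ carries the norm $\|w\|_\Psi:=\inf\{\tau>0:\int\Psi(w/\tau)\le1\}$. Put
\[
e(u):=\cH(\nabla u)+V\cH(u),\qquad \rho(u):=\int e(u),\qquad \|u\|:=\inf\{\tau>0:\rho(u/\tau)\le1\}.
\]
The space $W_V=W^{1,\cH}_V(\RN)$ consists of all $u\in W^{1,1}_{\loc}(\RN)$ with $\rho(u)<\infty$, and $X_V$ is the closure of $C_c^\infty(\RN)$ in $W_V$.

All our densities are sums of powers with bounded exponents, so
\begin{equation}\label{sum}
\Psi(x,t+\tau)\le(1+\eps)\Psi(x,t)+C_\eps\Psi(x,\tau)\qquad(t,\tau\ge0,\ \eps>0).
\end{equation}
If the exponents of $\Psi$ lie in $[\alpha,\beta]$ on $\{w\ne0\}$ and $t=\int\Psi(w)$, then scaling gives
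\begin{equation}\label{mod}
\min\{t^{1/\alpha},t^{1/\beta}\}\le\|w\|_\Psi\le\max\{t^{1/\alpha},t^{1/\beta}\}.
\end{equation}
The same relation holds between $\|w\|$ and $t=\rho(w)$.

\subsection{The critical embedding}

Fix a constant $L>\max\{3N,s^+\}$ and define
\[
P:=\min\{p^*,L\},\qquad Q:=\min\{q^*,L\},\qquad \cG(x,t):=t^{P}+(\kappa t)^{Q}.
\]
The constant $L$ serves only to allow $q^+=N$. If $q^+<N$, we take it so large that $P=p^*$ and $Q=q^*$. In all cases $P$ and $Q$ are Lipschitz, $r\le P$, $s\le Q$, and $0\le\frac1P-\frac1Q\le\frac1p-\frac1q$.

\begin{lemma}\label{L.sob}
If $0\le w\in W^{1,1}(\RN)\cap L^\infty(\RN)$ and $\int\cH(\nabla w)<\infty$, then $\|w\|_\cG\le C(\|\nabla w\|_\cH+\|w\|_1)$.
\end{lemma}

\begin{proof}
The function $g:=\cG(w)$ is integrable, and by homogeneity we may assume $\int g=1$. Let
\[
\alpha:=P/N',\qquad\beta:=Q/N',\qquad f:=w^\alpha+(\kappa w)^\beta=w^\alpha+a^{\beta/q}w^\beta,
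\]
so that $g^{1/N'}\le f\le2g^{1/N'}$. We claim that $f\in W^{1,1}_{\loc}(\RN)$ and that, for every $\eps>0$,
\begin{equation}\label{point}
f+|\nabla f|\le\eps g+C_\eps\big(\cH(\nabla w)+w\big).
\end{equation}
Given this, \eqref{GN} yields $1\le\|f\|_{N'}\le C\eps+C_\eps\int(\cH(\nabla w)+w)$. For a small fixed $\eps$ this bounds the last integral from below, and the lemma follows from \eqref{mod}.

To prove the claim, note that $\alpha/p$ and $\beta/q$ are at least $\min\{\frac32,\frac{N-1}{N-p^-}\}>1$. Since $(y,z)\mapsto|y|^z$ is $C^1$ for $z>1$, the chain rule applies to $f$. As $a|\log a|$ is bounded, $|\nabla(a^{\beta/q})|\le Ca^{\beta/q-1}$. Hence
\[
f+|\nabla f|\le C\big(w^{\alpha-1}|\nabla w|+(\kappa w)^{\beta-1}\kappa|\nabla w|+Y\big),\qquad Y:=f\,(1+|\log w|)+(\kappa w)^{\beta-q}w^q,
\]
with $Y=0$ where $w=0$. We have $p\le(\alpha-1)p'\le P$ and $q\le(\beta-1)q'\le Q$. By Young's inequality, the first two terms in the bracket therefore add up to at most $\eps(g+w+\kappa w)+C_\eps\cH(\nabla w)$.

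Let $K\ge1$. Where $w\le K$ we have $Y\le C_Kw$, because $1\ll\alpha\le\beta$. Where $w>K$ we have $g>K$, and the bounds $w\le g^{1/P}$ and $\kappa w\le g^{1/Q}$ give
\[
f\,(1+\log w)\le2g^{1/N'}(1+\log g),\qquad(\kappa w)^{\beta-q}w^q\le g^{\frac1{N'}+q(\frac1P-\frac1Q)}\le g^{\frac qp-\frac1N}.
\]
By $(\mathbf A)$, $\frac qp-\frac1N\ll1$. Thus $Y\le\eps g$ on $\{w>K\}$ if $K=K(\eps)$ is large. This proves \eqref{point}.
\end{proof}

\begin{theorem}\label{T.emb}
For every $u\in W_V$ we have $\|u\|_\cH+\|u\|_\cG+\|u\|_\cB\le C\|u\|$.
\end{theorem}

\begin{proof}
Since $\cB\le C(\cH+\cG)$, it suffices to bound $\int(\cH(u)+\cG(u))$ when $\rho(u)\le1$. In that case $\int_{\{V\ge K_0\}}\cH(u)\le1/K_0$, so the set $D:=\{V<K_0\}\cup\{|u|>1\}$ has measure $|D|\le C$. Outside $D$ we have $\cG(u)\le C\cH(u)$, so the integral over $D^c$ is bounded.

The functions $w_k:=\min\{(|u|-1)_+,k\}$ are bounded and vanish outside $D$. Moreover $\|\nabla w_k\|_\cH\le1$ and $\|\nabla w_k\|_1\le|D|+1$. By H\"older's inequality and \eqref{GN}, $\|w_k\|_1\le|D|^{1/N}\|w_k\|_{N'}\le C$. Lemma~\ref{L.sob} gives $\int\cG(w_k)\le C$. Letting $k\to\infty$ and using \eqref{sum}, we get $\int_D\cG(u)\le C$. Finally $\int_D\cH(u)\le C$, because $\cH\le C(1+\cG)$.
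\end{proof}

\subsection{Weakly convergent sequences}

The next lemma isolates the argument of Brezis and Lieb \cite{BL}.

\begin{lemma}\label{L.dom}
Let $g_n\to0$ a.e., and let $k_n\ge0$ be bounded in $L^1(\RN)$. Suppose that for each $\eps>0$ there is $0\le h_\eps\in L^1(\RN)$ with $|g_n|\le\eps k_n+h_\eps$ for all $n$. Then $\|g_n\|_1\to0$.
\end{lemma}

\begin{proof}
By dominated convergence $\int(|g_n|-\eps k_n)_+\to0$. Hence $\limsup_n\|g_n\|_1\le\eps\sup_n\|k_n\|_1$.
\end{proof}

\begin{lemma}\label{L.conv}
Let $u_n\wto u$ in $W_V$ and $v_n:=u_n-u$. Along a subsequence, $v_n\to0$ a.e. and
\begin{itemize}
\item[(i)] $\cH(v_n)\to0$ in $L^1_{\loc}(\RN)$ and $\cB(v_n)\to0$ in $L^1_{\loc}(\RN\setminus\mathscr C)$;
\item[(ii)] $\cB(u_n)-\cB(v_n)\to\cB(u)$ in $L^1(\RN)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{T.emb}, $W_V$ embeds continuously in each $W^{1,1}(B_R)$. Rellich's theorem then gives $v_n\to0$ a.e. along a subsequence. On a compact set $K$ we have $\cH\le\eps\cG+C_{\eps,K}$, since $q<P$. If $K\cap\mathscr C=\emptyset$, then $r<P$ and $s<Q$ on $K$, so also $\cB\le\eps\cG+C_{\eps,K}$ there. Finally, by \eqref{sum},
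\[
|\cB(u_n)-\cB(v_n)-\cB(u)|\le\eps\big(\cB(u_n)+\cB(v_n)\big)+C_\eps\cB(u).
\]
Both assertions now follow from Theorem~\ref{T.emb} and Lemma~\ref{L.dom}.
\end{proof}

\section{The concentration-compactness principles}\label{S3}

\subsection{Statements of the principles}

Let $X$ be either $X_V$ or $W_V$. By Theorem~\ref{T.emb},
\[
S:=\inf_{w\in X\setminus\{0\}}\frac{\|w\|}{\|w\|_\cB}>0.
\]
We regard finite Radon measures on $\RN$, and in particular integrable functions, as elements of $C_0(\RN)^*$.

\begin{theorem}\label{T.ccp}
Assume $(\mathbf A)$, $(\mathbf V)$ and $(\mathbf C)$. Let $u_n\wto u$ in $X$, and suppose that $e(u_n)\wsto\mu$ and $\cB(u_n)\wsto\nu$ as measures on $\RN$. Then there are an at most countable set $I$, distinct points $x_i\in\mathscr C$ and numbers $\mu_i,\nu_i>0$ $(i\in I)$ such that
\begin{gather}
\nu=\cB(u)+\sum_{i\in I}\nu_i\delta_{x_i},\qquad\mu\ge e(u)+\sum_{i\in I}\mu_i\delta_{x_i},\label{dec}\\
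S\min\Big\{\nu_i^{1/p^*(x_i)},\nu_i^{1/q^*(x_i)}\Big\}\le\max\Big\{\mu_i^{1/p(x_i)},\mu_i^{1/q(x_i)}\Big\}\qquad(i\in I).\label{atom}
\end{gather}
\end{theorem}

\begin{theorem}\label{T.inf}
In the setting of Theorem~\ref{T.ccp}, let
\[
\mu_\infty:=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}e(u_n),\qquad\nu_\infty:=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}\cB(u_n).
\]
Then
\begin{equation}\label{mass}
\limsup_{n\to\infty}\int e(u_n)=\mu(\RN)+\mu_\infty,\qquad\limsup_{n\to\infty}\int\cB(u_n)=\nu(\RN)+\nu_\infty.
\end{equation}
If $p,q,r,s$ have limits $p_\infty,q_\infty,r_\infty,s_\infty$ as $|x|\to\infty$, then also
\begin{equation}\label{inf}
S\min\big\{\nu_\infty^{1/r_\infty},\nu_\infty^{1/s_\infty}\big\}\le\max\big\{\mu_\infty^{1/p_\infty},\mu_\infty^{1/q_\infty}\big\}.
\end{equation}
\end{theorem}

These statements contain Theorems 3.1--3.3 of \cite{HH}, with the same constant $S$, because every potential admitted there satisfies $(\mathbf V)$. When $\essinf V=0$, that paper also requires $X=X_V$ and $\sup_x|p(x)-p_\infty|\log(e+|x|)<\infty$. We need neither restriction.

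\subsection{Proofs of the principles}

For all but countably many $R$ we have $\mu(\partial B_R)=0$, and then $\int_{B_R}e(u_n)\to\mu(B_R)$. For such $R$,
\[
\limsup_{n\to\infty}\int e(u_n)=\mu(B_R)+\limsup_{n\to\infty}\int_{B_R^c}e(u_n).
\]
Letting $R\to\infty$, and arguing in the same way for $\nu$, we obtain \eqref{mass}.

Keeping the numbers $\mu_\infty$ and $\nu_\infty$ fixed, pass to a subsequence along which $\int\cB(u_n)$ tends to its upper limit, $\int e(u_n)$ converges, and Lemma~\ref{L.conv} holds for $v_n:=u_n-u$. Let $\Sigma:=\RN\cup\{\infty\}$ be the one-point compactification. Every function in $C(\Sigma)$ is a constant plus an element of $C_0(\RN)$, so $e(u_n)$ and $\cB(u_n)$ converge weakly-$*$ as measures on $\Sigma$. The limits extend $\mu$ and $\nu$, and we denote them by the same letters. By Lemma~\ref{L.conv}(ii) and \eqref{mass},
\begin{equation}\label{omega}
\cB(v_n)\wsto\omega:=\nu-\cB(u)\ge0\ \text{ on }\Sigma,\qquad\omega(\{\infty\})=\nu_\infty,\qquad\mu(\{\infty\})\le\mu_\infty.
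\end{equation}
Let $\sigma:=e(u)\diff x$. For $0\le\phi\in C(\Sigma)$ the functional $w\mapsto\int\phi\,e(w)$ is convex and bounded on bounded subsets of $X$. It is therefore continuous and weakly lower semicontinuous, which gives $\sigma\le\mu$.

For a nonempty open set $U\subset\Sigma$, let $h_U^-$ and $h_U^+$ be the infimum and supremum of $h$ on $U\cap\RN$. Define the continuous increasing functions
\[
m_U(t):=\min\big\{t^{1/r_U^-},t^{1/s_U^+}\big\},\qquad M_U(t):=\max\big\{t^{1/p_U^-},t^{1/q_U^+}\big\}.
\]

\begin{lemma}\label{L.key}
For every $\eps>0$, every nonempty open $U\subset\Sigma$ and every Borel set $E\subset U$,
\begin{equation}\label{key}
S\,m_U\big(\omega(E)\big)\le M_U\big((1+\eps)\mu(E)+C_\eps\sigma(E)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $K\subset E\subset O\subset U$ with $K$ compact and $O$ open in $\Sigma$. Choose $\phi$, smooth on $\RN$ and constant near $\infty$, with $\one_K\le\phi\le\one_O$. Multiplication by $\phi$ is bounded on $W_V$ by Theorem~\ref{T.emb}, and it preserves $C_c^\infty(\RN)$. Hence $\phi v_n\in X$, and \eqref{mod} gives
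\[
S\,m_U\Big(\int\phi^{s^+}\cB(v_n)\Big)\le S\|\phi v_n\|_\cB\le\|\phi v_n\|\le M_U\Big(\int e(\phi v_n)\Big).
\]
Since $\nabla(\phi v_n)=\phi\nabla u_n-\phi\nabla u+v_n\nabla\phi$, \eqref{sum} yields
\[
e(\phi v_n)\le(1+\eps)\phi\,e(u_n)+C_\eps\phi\,e(u)+C_\eps\cH(v_n\nabla\phi).
\]
The last term tends to $0$ in $L^1(\RN)$ by Lemma~\ref{L.conv}(i), because $\nabla\phi$ has compact support in $\RN$. Letting $n\to\infty$ we get
\[
S\,m_U\big(\omega(K)\big)\le M_U\big((1+\eps)\mu(O)+C_\eps\sigma(O)\big).
\]
Finite Borel measures on $\Sigma$ are regular, so \eqref{key} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{T.ccp} and~\ref{T.inf}}]
We first show that $\omega$ vanishes on $Z:=\{x\in\RN:\mu(\{x\})=0\}$. Fix $\eta>0$ and $x\in Z$. As $q(x)<r(x)$, there is a ball $U$ centered at $x$ with $\gamma:=r_U^-/q_U^+>1$. Since $\sigma\le\mu$, \eqref{key} with $\eps=1$ gives $S\,m_U(\omega(E))\le M_U(C\mu(E))$ for Borel sets $E\subset U$. When $\mu(E)$ is small enough, this forces $\omega(E)<1$ and reads $S\,\omega(E)^{1/r_U^-}\le(C\mu(E))^{1/q_U^+}$, that is,
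\[
\omega(E)\le C_U\,\mu(E)^\gamma.
\]
Because $\mu(B_\delta(x))\to0$ as $\delta\to0$, we conclude that $\omega\le\eta\mu$ as measures on some ball around $x$. Countably many such balls cover $Z$, so $\omega(Z)\le\eta\mu(Z)$. Hence $\omega(Z)=0$.

The set $\RN\setminus Z$ is at most countable. Let $x_i$ $(i\in I)$ be those of its points at which $\nu_i:=\omega(\{x_i\})>0$, and let $\mu_i:=\mu(\{x_i\})>0$. The first part of \eqref{dec} then holds. The second holds because $\sigma\le\mu$ and $\sigma$ has no atoms. By Lemma~\ref{L.conv}(i), $\omega$ vanishes on the open set $\RN\setminus\mathscr C$, so $x_i\in\mathscr C$.

Finally, take $E=\{x\}$ in \eqref{key}, so that $\sigma(E)=0$. Shrink $U$ to $x$ and then let $\eps\to0$. For $x=x_i$ we obtain \eqref{atom}. For $x=\infty$, when the exponents have limits there, we obtain \eqref{inf} in view of \eqref{omega}.
\end{proof}

\section{The existence and concentration of solutions}\label{S4}

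\subsection{Statement of the result}

For $\lambda,\theta>0$ consider
\begin{equation}\label{eq}
-\operatorname{div}\cA(x,\nabla u)+\lambda V(x)A(x,u)=f(x,u)+\theta B(x,u)\quad\text{in }\RN.
\end{equation}
Here $B(x,t):=\cB(x,|t|)/t$ and $f(x,t):=F(x,|t|)/t$, both being $0$ at $t=0$, and $F(x,t):=b_1t^{\ell_1}+b_2(\kappa t)^{\ell_2}$. Weak solutions and test functions are taken in $X_V$. We assume:
\begin{itemize}
\item[$(\mathbf S)$] $q^+<N$; $\ell_1,\ell_2\in C_+(\RN)$ with $\ell_1<\ell_2$, $\ell_1\ll p^*$, $\ell_2\ll q^*$ and $q^+<\ell:=\min\{\ell_1^-,r^-\}$; $b_1>0$ and $b_2\ge0$ are measurable, and $h_0:=b_1^{p^*/(p^*-\ell_1)}+b_2^{q^*/(q^*-\ell_2)}\in L^1(\RN)$.
\end{itemize}
The condition $q^+<N$ is implicit in \cite{HH}, where $(q^*)^+$ is used as a finite number. For the concentration we add a potential well condition of the kind used by Bartsch and Wang \cite{BW}:
\begin{itemize}
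\item[$(\mathbf W)$] $V$ is continuous, $\Omega_V:=\operatorname{int}V^{-1}(0)$ is a nonempty bounded smooth domain, and $\overline{\Omega}_V=V^{-1}(0)$.
\end{itemize}

\begin{theorem}\label{T.ex}
Assume $(\mathbf A)$, $(\mathbf V)$, $(\mathbf C)$ and $(\mathbf S)$, and let $\lambda_0>0$. There is $\theta_0>0$ such that the following hold for every $\theta\in(0,\theta_0)$.
\begin{itemize}
\item[(i)] Problem \eqref{eq} with $\lambda=\lambda_0$ has a nontrivial weak solution.
\item[(ii)] Under $(\mathbf W)$, it has a nontrivial weak solution $u_\lambda$ for every $\lambda\ge\lambda_0$. If $\lambda_n\to\infty$, a subsequence of $u_{\lambda_n}$ converges in $X_V$ to some $u_0\ne0$. This limit vanishes a.e. outside $\Omega_V$, belongs to $W_0^{1,1}(\Omega_V)$, and satisfies $-\operatorname{div}\cA(x,\nabla u_0)=f(x,u_0)+\theta B(x,u_0)$ in $\mathcal D'(\Omega_V)$.
\end{itemize}
\end{theorem}

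\begin{remark}\label{R.scope}
This gives \cite[Theorem 4.1]{HH} and the concentration statement of \cite[Theorem 4.2]{HH}, without any convergence of the exponents at infinity. The latter theorem also asserts that one $\theta_0$ serves for all $\lambda>0$. Its proof uses the Sobolev constant of the potential $V$ for the potential $\lambda V$, a step we can justify only for $\lambda\ge1$. We do not prove uniformity as $\lambda\to0$. This has no bearing on Theorems~\ref{T.ccp} and~\ref{T.inf}.
\end{remark}

\subsection{Proof of Theorem~\ref{T.ex}}

Replacing $V$ by $\lambda_0V$, we assume $\lambda_0=1$. Let $e_\lambda$ and $\rho_\lambda$ be $e$ and $\rho$ with $\lambda V$ in place of $V$. By Theorem~\ref{T.emb}, the map
\[
u\mapsto\big((1+V)^{1/p}u,\ (1+V)^{1/q}\kappa u,\ \nabla u,\ \kappa\nabla u\big)
\]
identifies $W_V$ with a closed subspace of a product of copies of $L^{p(\cdot)}(\RN)$ and $L^{q(\cdot)}(\RN)$. These are reflexive Banach spaces \cite{DHHR}, and hence so is $X_V$. Young's inequality gives
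\begin{equation}\label{F}
F(x,t)\le\eps\cG(x,t)+C_\eps h_0(x),
\end{equation}
so $X_V$ embeds continuously in $L^F(\RN)$. Let $\widehat A,\widehat F,\widehat B$ be the primitives of $A,f,B$ in $t$ that vanish at $0$. Weak solutions of \eqref{eq} are the critical points of the $C^1$ functional
\[
J_\lambda(u):=\int\big(\widehat A(\nabla u)+\lambda V\widehat A(u)-\widehat F(u)-\theta\widehat B(u)\big),\qquad u\in X_V.
\]
The following truncation lemma, in the spirit of \cite{BM}, takes the place of both CCPs.

\begin{lemma}\label{L.trunc}
If $v_n\in W_V$, $v_n\to0$ a.e., $\rho(v_n)\le M$ and $0\le h\in L^1(\RN)$, then
\[
\limsup_{n\to\infty}\int\cB(v_n)\le C_M\limsup_{n\to\infty}\int\big(e(v_n)-h\big)_+,
\]
where $C_M$ does not depend on $h$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\RN)$ with $\one_{B_R}\le\chi\le1$. Put $T(t):=\max\{-1,\min\{t,1\}\}$ and $w_n:=v_n-\chi T(v_n)$. Then $|w_n|\le|v_n|$, and $w_n$ vanishes outside $E_n:=B_R^c\cup\{|v_n|>1\}$. The functions $\chi T(v_n)$ and $T(v_n)\nabla\chi$ are uniformly bounded, vanish outside a fixed compact set, and tend to $0$ a.e. So by \eqref{sum},
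\[
\int\cB(v_n)\le C\int\cB(w_n)+o(1),\qquad\rho(w_n)\le C\int_{E_n}e(v_n)+o(1).
\]
For large $n$ we thus have $\rho(w_n)\le CM+1$. Since $q^+<r^-$, Theorem~\ref{T.emb} and \eqref{mod} then give $\int\cB(w_n)\le C_M\rho(w_n)$. Moreover, by dominated convergence,
\[
\int_{E_n}e(v_n)\le\int\big(e(v_n)-h\big)_++\int_{B_R^c}h+o(1).
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lemma}\label{L.PS}
For each $c>0$ there is $\theta_0\in(0,1)$ with the following property. Let $0<\theta<\theta_0$, and let $\lambda_n\ge1$ be constant or tend to $\infty$. If $J_{\lambda_n}(u_n)\le c$ and $J_{\lambda_n}'(u_n)\to0$ in $X_V^*$, then $\rho_{\lambda_n}(u_n-u)\to0$ along a subsequence, for some $u\in X_V$. If $\lambda_n\to\infty$, then $Vu=0$ a.e.
\end{lemma}

\begin{proof}
We have
\[
\Big(\frac1{q^+}-\frac1\ell\Big)\rho_{\lambda_n}(u_n)\le J_{\lambda_n}(u_n)-\frac1\ell\langle J_{\lambda_n}'(u_n),u_n\rangle\le c+o(1)\big(1+\rho_{\lambda_n}(u_n)\big),
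\]
so $\rho_{\lambda_n}(u_n)\le C_c$ for large $n$. Along a subsequence, $u_n\to u$ weakly in $X_V$ and a.e., and $v_n:=u_n-u$ satisfies $\rho(v_n)\le C_c$. If $\lambda_n\to\infty$, Fatou's lemma gives $Vu=0$. In both cases, therefore, $\lambda_nVA(x,u)$ and $h:=e_{\lambda_n}(u)$ do not depend on $n$. Set
\[
D_n:=\big(\cA(x,\nabla u_n)-\cA(x,\nabla u)\big)\cdot\nabla v_n+\lambda_nV\big(A(x,u_n)-A(x,u)\big)v_n\ge0.
\]
Since $v_n\wto0$ and $\langle J_{\lambda_n}'(u_n),v_n\rangle\to0$,
\[
\int D_n=\int\big(f(x,u_n)+\theta B(x,u_n)\big)v_n+o(1).
\]
On the right, the integral over $\{|v_n|<|u|\}$ tends to $0$ by dominated convergence. Elsewhere $|u_n|\le2|v_n|$, so the integrand is at most $C(F(v_n)+\theta\cB(v_n))$. By \eqref{F} and Lemma~\ref{L.dom}, $\int F(v_n)\to0$. Hence
\begin{equation}\label{Lam}
\Lambda:=\limsup_{n\to\infty}\int D_n\le C\theta\limsup_{n\to\infty}\int\cB(v_n)<\infty.
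\end{equation}

For $m\in[p^-,q^+]$ and vectors $\xi,\zeta$ we have
\[
|\xi-\zeta|^m\le C_\eps\big(|\xi|^{m-2}\xi-|\zeta|^{m-2}\zeta\big)\cdot(\xi-\zeta)+\eps|\zeta|^m.
\]
Indeed, by homogeneity it suffices to consider the compact set of $(m,\xi,\zeta)$ with $|\xi-\zeta|=1$ and $\eps|\zeta|^m\le1$, on which the scalar product is continuous and positive. Consequently
\begin{equation}\label{mono}
e(v_n)\le e_{\lambda_n}(v_n)\le C_\eps D_n+\eps h.
\end{equation}
Lemma~\ref{L.trunc}, \eqref{Lam} and \eqref{mono} with $\eps=1$ give $\Lambda\le C_c\theta\Lambda$. Thus $\Lambda=0$ if $\theta<1/C_c$. Then \eqref{mono}, with $\eps$ arbitrary, gives $\rho_{\lambda_n}(v_n)\to0$.
\end{proof}

We use the mountain pass theorem in the following form \cite[Theorem 2.2]{BN}. Let $J$ be $C^1$ on a Banach space, with $J(0)=0$, $J\ge d>0$ on $\{\|u\|=\delta\}$, and $J(w)\le0$ for some $\|w\|>\delta$. Then there are $u_n$ such that $J'(u_n)\to0$ and $J(u_n)$ converges to a number in $[d,\max_{0\le t\le1}J(tw)]$.

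\begin{proof}[\textbf{Proof of Theorem~\ref{T.ex}}]
For $\lambda\ge1$, $\theta\le1$ and $\|u\|=\delta\le1$ we have $J_\lambda(u)\ge\delta^{q^+}/q^+-C\delta^\ell=:d$. Fix $\delta$ so that $d>0$. Fix also $0\ne\psi\in C_c^\infty(\RN)$, supported in $\Omega_V$ if $(\mathbf W)$ holds. Let $\lambda=1$ in case (i) and $\lambda\ge1$ in case (ii). Then
\[
J_\lambda(t\psi)\le\rho(t\psi)-\int\widehat F(t\psi)\qquad(t\ge0).
\]
The right-hand side is independent of $\lambda$ and $\theta$. It tends to $-\infty$ as $t\to\infty$, because $q^+<\ell_1^-$ and $b_1>0$. Let $c$ exceed its maximum, and take $\theta_0$ from Lemma~\ref{L.PS}. For $\theta<\theta_0$, the mountain pass theorem and Lemma~\ref{L.PS} give a critical point $u_\lambda$ with $d\le J_\lambda(u_\lambda)\le c$. This proves the existence assertions.

Now assume $(\mathbf W)$ and let $\lambda_n\to\infty$. By Lemma~\ref{L.PS}, $\rho_{\lambda_n}(u_{\lambda_n}-u_0)\to0$ along a subsequence, and $Vu_0=0$. In particular $u_{\lambda_n}\to u_0$ in $X_V$. We have $u_0\ne0$, since $\rho_{\lambda_n}(u_{\lambda_n})\ge J_{\lambda_n}(u_{\lambda_n})\ge d$. The function $u_0$ vanishes a.e. outside the bounded smooth domain $\Omega_V$, so it belongs to $W_0^{1,1}(\Omega_V)$. For $\varphi\in C_c^\infty(\Omega_V)$ we have $\langle J_1'(u_{\lambda_n}),\varphi\rangle=\langle J_{\lambda_n}'(u_{\lambda_n}),\varphi\rangle=0$. By continuity $\langle J_1'(u_0),\varphi\rangle=0$, which is the limit equation.
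\end{proof}

\end{document}
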